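\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{asmp}{Assumption}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\E}{E}

\title{A Short Proof of the Static Lockdown Bounds\\ in an Epidemic with Imperfect Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an epidemic model with undiagnosed agents, Phelan and Toda show that a planner who can intervene only briefly chooses between one half and all of the equilibrium activity level, and they bound the reduction from above and below in terms of the share of undiagnosed infections. We derive all of these bounds from a single quadratic inequality, with no case analysis. The only dynamic input is the sign of one coefficient, which we read off from the Bellman equation at the worst state. We also construct an equilibrium one state at a time with the intermediate value theorem. Neither proof uses the contraction mapping theorem, the maximum theorem, or Brouwer's theorem.
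\end{abstract}

\section{Introduction}

When testing is imperfect, some people carry an infectious disease without knowing it. In deciding how active to be, they weigh the risk of catching the disease but not the risk of passing it on. A government therefore has a reason to restrict the activity of the general public, even if it can enforce the restriction only for a short time. How large should such a restriction be?

\citet{PT}, henceforth PT, answer this question in a Susceptible-Infected-Recovered (SIR) model with forward-looking agents. After showing that a Markov equilibrium exists, they compare the equilibrium activity $a_U^*$ of agents who do not know their health status with the activity $a_U^\dagger$ preferred by a planner who cannot influence the future. The theorem that they single out as their main result (``Static efficient lockdown policy'', in their Section 3.3) states that $a_U^*/2\le a_U^\dagger\le a_U^*$ and gives upper and lower bounds for the gap $d=a_U^*-a_U^\dagger$. Its proof has four steps, with cases according to the signs of derivatives at the two optima. It also rests on an earlier proposition on value functions, which is proved with a contraction argument, a lemma on invariant sets, and an explicit lower barrier.

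This paper proves the same theorem, under the same assumptions, by a shorter route. The agent does not gain by moving toward the planner's choice, and the planner does not gain by moving toward the agent's. Combining these two statements gives
\begin{equation*}
d\,\bigl(c\,a_U^*-(\kappa+2c)d\bigr)\ge 0,
\end{equation*}
where $\kappa>0$ is the curvature of utility at an intermediate point and $c\ge 0$ measures the externality. This inequality holds whether or not the optima are at corners, and we need not know beforehand which one is larger. It places $d$ between the two roots of the left-hand side, and the theorem follows (Theorem \ref{thm:main}). The sign of $c$ comes from a few lines at the state with the lowest value (Proposition \ref{prop:sign}). The two short proofs in the text make up the whole argument.

Because the theorem concerns an equilibrium, we also give a new proof that one exists (Theorem \ref{thm:exist}). PT deduce existence from a theorem on general stochastic games, which combines a lemma on parametrized contractions, the maximum theorem, and Brouwer's theorem. We use instead the fact that an SIR epidemic never returns to a state it has left. The states can then be treated in turn, and each poses a problem in one real variable. No result of PT is used in any of our proofs.

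\subsection{Related literature}

The model, which builds on \citet{KM}, and the statements of both theorems are due to PT, whose proofs are the only earlier ones we know. From their argument we keep the two objective functions, the use of strict concavity for uniqueness, and the comparison of first-order conditions through the mean value theorem. The idea of bounding the value function by trying full activity is also theirs. Static and dynamic externalities are distinguished in other epidemic models by \citet{GMP} and \citet{GN}.

Our tools are standard in other fields. Testing each of two optimality conditions at the solution of the other is the usual way to prove stability for variational inequalities \citep{LS,Dafermos}. The factor one half and the term $x(a-x)$ in \eqref{eq:fg} below are familiar from selfish routing with linear congestion costs \citep{RT,CSS}. Proposition \ref{prop:sign} is an instance of the discrete minimum principle.

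Turning to existence, the fixed point approach to discounted stochastic games goes back to \citet{Fink} and \citet{Takahashi}. \citet{IRS} study games in which the state moves in one direction and solve them by backward induction over states, which they call state recursion. Our construction applies their method to the SIR model.

Relative to this literature, our contribution is to show that these elementary tools suffice for both theorems of PT.

\section{Behavioral SIR model}\label{sec:model}

We recall the parts of PT's model that the two theorems involve.

\subsection{Model}

There are $N<\infty$ agents, and time is divided into periods of length $\Delta>0$.

\paragraph{Types and information}
An agent is susceptible ($S$), known or unknown infected ($I_k$, $I_u$), known or unknown recovered ($R_k$, $R_u$), or dead ($D$). The same letters stand for population shares. The aggregate state $z=(S,I_k,I_u,R_k,R_u,D)$ is publicly observed and lies in a finite set $Z$. Agents in $S$, $I_u$, and $R_u$ cannot tell these three statuses apart. They form the \emph{unknown} type $U$, whose share is $U=S+I_u+R_u$.

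\paragraph{Actions and preferences}
Living agents choose activity in $A=[\underline{a},1]$, where $0\le \underline{a}<1$. Flow utility is $u$ for types $U$ and $R_k$, $u_I$ for type $I_k$, and a constant $u_D$ for the dead. The discount rate is $r>0$, and a vaccine that ends transmission arrives independently at rate $\nu\ge 0$. We abbreviate
\begin{equation*}
\rho\coloneqq \e^{-r\Delta}\in(0,1),\qquad \theta\coloneqq \e^{-\nu\Delta}\in(0,1].
\end{equation*}

\paragraph{Transmission, recovery, and death}
If $I_k$ agents choose $a_I$ and the other $U$ agents choose $y$, a susceptible agent who chooses $x$ is infected with probability $\beta\Delta x(a_II_k+yI_u)$, where $0<\beta\Delta<1$. She then becomes $I_k$ with probability $\sigma\in(0,1]$ and $I_u$ otherwise. Each period an infection ends with probability $\gamma\Delta\in(0,1]$. At that point an $I_u$ agent becomes $R_u$, while an $I_k$ agent dies with probability $\delta\in(0,1]$ and otherwise becomes $R_k$. The statuses $R_k$, $R_u$, and $D$ are permanent.

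Let $q_y(z,z')$ be the resulting probability of moving from $z$ to $z'$ when all $U$ agents choose $y$ and no vaccine arrives. As in PT, $q_y$ is continuous in $y$, and the transition mechanism and the common prior treat agents symmetrically.\footnote{Nothing else about the joint law of individual transitions is needed. If they are independent given current statuses and actions, for example, then $q_y(z,z')$ is a polynomial in $y$.}

\subsection{Assumptions}

The following are PT's assumptions, and they are in force throughout.

\begin{asmp}[Utility]\label{asmp:u}
The function $u$ is $C^2$ on $A$, with $u(1)=0$, $u'>0$, and $u''<0$. The function $u_I$ is continuous and strictly concave with maximizer $a_I\in A$, and $u_D<u_I(a_I)\le 0$.
\end{asmp}

\begin{asmp}[Competitive behavior]
Each agent treats the law of motion of $z$ as independent of her own action.
\end{asmp}

\begin{asmp}[Beliefs]\label{asmp:belief}
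Beliefs follow Bayes' rule on the equilibrium path. Off the path, a $U$ agent assigns probability $\mu(z)\coloneqq S/U$ to being susceptible, where $\mu(z)\coloneqq 0$ if $S=0$.
\end{asmp}

\section{Equilibrium analysis}

We describe individual behavior in Section \ref{subsec:ind}, define equilibrium in Section \ref{subsec:eq}, and prove the main theorem in Section \ref{subsec:ext}.

\subsection{Individual problems}\label{subsec:ind}

\paragraph{Known types}
The actions of $R_k$ and $I_k$ agents have no bearing on their future health, so they maximize flow utility by choosing $1$ and $a_I$, respectively. With flow utility weighted by $1-\rho$, their values and that of the dead are $V_{R_k}=0$, $V_D=u_D$, and
\begin{equation}
V_{I_k}=\frac{(1-\rho)u_I(a_I)+\rho\gamma\Delta\delta u_D}{1-\rho(1-\gamma\Delta)}<0.\label{eq:VI}
\end{equation}

\paragraph{Unknown type}
A $U$ agent with belief $\mu(z)$ who chooses $x$ while the others choose $y$ expects to be diagnosed with probability
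\begin{equation*}
\pi_z(x,y)\coloneqq \sigma\mu(z)\beta\Delta\, x\,(a_II_k+yI_u)\in[0,1].
\end{equation*}
If remaining undiagnosed is worth $w\in\mathbb{R}$, her payoff is
\begin{equation}
F_z(x,y,w)\coloneqq (1-\rho)u(x)+\rho\bigl[(1-\pi_z(x,y))w+\pi_z(x,y)V_{I_k}\bigr].\label{eq:F}
\end{equation}
The bracket is affine in $x$, so $F_z$ is concave in $x$. When the others follow a policy $a_U:Z\to A$, her Bellman equation is
\begin{subequations}\label{eq:Bellman}
\begin{align}
V_U(z)&=\max_{x\in A}F_z(x,a_U(z),w(z)),\label{eq:Bellman.V}\\
w(z)&\coloneqq \theta\E_zV_U(z')=\theta\sum_{z'\in Z}q_{a_U(z)}(z,z')V_U(z').\label{eq:Bellman.w}
\end{align}
\end{subequations}
Here the factor $\theta$ appears because the vaccine yields $V_{R_k}=0$. The main theorem needs just one property of this equation.

\begin{prop}[Diagnosis is costly]\label{prop:sign}
Every solution of \eqref{eq:Bellman} satisfies $w(z)>V_{I_k}$ for all $z\in Z$.
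\end{prop}

\begin{proof}
Let $v=\min_{z\in Z}V_U(z)$ and suppose $v\le V_{I_k}$. Then $v<0$, so $w(z)\ge\theta v\ge v$ and the bracket in \eqref{eq:F} is at least $v$. Choosing $x=1$ in \eqref{eq:Bellman.V} at a state that attains the minimum gives $v\ge\rho v$, which contradicts $v<0$. Hence $v>V_{I_k}$, and $w(z)\ge\theta v>\theta V_{I_k}\ge V_{I_k}$.
\end{proof}

\subsection{Equilibrium and its existence}\label{subsec:eq}

\begin{defn}[Markov equilibrium]\label{defn:eq}
A pure strategy \emph{perfect Bayesian Markov competitive equilibrium} is a collection of beliefs, transition probabilities, values, and policies with the following properties, where $a_U^*:Z\to A$ is the policy of $U$ agents.
\begin{enumerate}
\item (Consistency) Beliefs obey Assumption \ref{asmp:belief}, and the transition probabilities are $q_{a_U^*(z)}(z,z')$.
\item (Sequential rationality) The known types have the actions and values in Section \ref{subsec:ind}. The function $V_U$ solves \eqref{eq:Bellman} for $a_U=a_U^*$, and $x=a_U^*(z)$ attains the maximum at every $z$.
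\end{enumerate}
\end{defn}

\begin{thm}[Existence; PT]\label{thm:exist}
There is a Markov equilibrium in which $U$ agents hold the belief $\mu(z)$ both on and off the equilibrium path.
\end{thm}

The proof is in Appendix \ref{sec:proof}, and the idea is simple. Each period the epidemic either stands still or advances irreversibly. Once the later states are solved, the value of any action at the current state follows from one linear equation, and the intermediate value theorem supplies an action that is a best response to itself.

\subsection{Static externality and efficiency}\label{subsec:ext}

Fix any Markov equilibrium. Consider a utilitarian planner who sets the current action $x$ of all $U$ agents, while the action $a_I$, the transition probabilities, and next period's values stay at their equilibrium levels. Welfare at state $z$ is
\begin{equation*}
U\,F_z(x,x,w(z))+I_kV_{I_k}+Du_D,
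\end{equation*}
and only the first term depends on $x$.

\begin{defn}[Static efficiency]
A lockdown policy $a_U^\dagger:Z\to A$ is \emph{static efficient} if $a_U^\dagger(z)$ maximizes $F_z(x,x,w(z))$ over $x\in A$ at every $z$.\footnote{If $U=0$, the policy applies to nobody and welfare is constant in $x$. Like the proof in PT, we then select the maximizer of the per capita payoff $F_z$.}
\end{defn}

The strength of the static externality is measured by
\begin{equation}
c(z)\coloneqq \frac{\sigma\beta\Delta\mu(z)}{\e^{r\Delta}-1}\,I_u\,\underbrace{\E_z\bigl(\e^{-\nu\Delta}V_U(z')-V_{I_k}\bigr)}_{=\,w(z)-V_{I_k}},\label{eq:c}
\end{equation}
which is nonnegative by Proposition \ref{prop:sign}. We can now state the main theorem. Substituting \eqref{eq:c} into it gives the inequalities exactly as PT write them.

\begin{thm}[Static efficient lockdown; PT]\label{thm:main}
Let $m\coloneqq\min_A|u''|>0$ and $M\coloneqq\max_A|u''|$. There is exactly one static efficient lockdown policy $a_U^\dagger$, and at every state
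\begin{subequations}
\begin{gather}
\tfrac12a_U^*(z)\le a_U^\dagger(z)\le a_U^*(z),\label{eq:order}\\
a_U^*(z)-a_U^\dagger(z)\le\frac{c(z)}{m}\bigl(2a_U^\dagger(z)-a_U^*(z)\bigr).\label{eq:upper}
\end{gather}
\end{subequations}
In particular, $a_U^\dagger(z)=a_U^*(z)$ if $I_u=0$, as is the case when $\sigma=1$. If $a_U^*(z)$ and $a_U^\dagger(z)$ both lie in the interior of $A$, then also
\begin{equation}
a_U^*(z)-a_U^\dagger(z)\ge\frac{c(z)}{M}\bigl(2a_U^\dagger(z)-a_U^*(z)\bigr).\label{eq:lower}
\end{equation}
\end{thm}

\begin{proof}
Fix $z$ and write $a=a_U^*(z)$ and $c=c(z)\ge 0$. The agent and the planner maximize, respectively,
\begin{equation*}
f(x)\coloneqq\frac{F_z(x,a,w(z))}{1-\rho}\quad\text{and}\quad g(x)\coloneqq\frac{F_z(x,x,w(z))}{1-\rho}.
\end{equation*}
By \eqref{eq:F} and $\rho/(1-\rho)=1/(\e^{r\Delta}-1)$,
\begin{equation}
f''=u''\quad\text{and}\quad g(x)=f(x)+c\,x(a-x).\label{eq:fg}
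\end{equation}
Thus $g''=u''-2c<0$, so $g$ has a unique maximizer $b=a_U^\dagger(z)$ on $A$. Put $d=a-b$. By the mean value theorem, $f'(a)-f'(b)=-\kappa d$ for some $\kappa\in[m,M]$, and therefore
\begin{equation}
f'(a)-g'(b)=c(2b-a)-\kappa d=ca-(\kappa+2c)d.\label{eq:diff}
\end{equation}

Because $a$ maximizes $f$ on the interval $A$, the derivative of $f$ at $a$ in the direction of $b$ is nonpositive, that is, $d\,f'(a)\ge 0$. Likewise $d\,g'(b)\le 0$, because $b$ maximizes $g$. Subtracting and using \eqref{eq:diff}, we get
\begin{equation}
d\,\bigl(ca-(\kappa+2c)d\bigr)\ge 0,\quad\text{or equivalently}\quad 0\le d\le\frac{c}{\kappa+2c}\,a.\label{eq:key}
\end{equation}
Since $c/(\kappa+2c)\le 1/2$, this gives \eqref{eq:order}. The last inequality in \eqref{eq:key} says $\kappa d\le c(2b-a)$, which gives \eqref{eq:upper} because $\kappa\ge m$. If $I_u=0$, then $c=0$ and so $d=0$. Finally, if $a$ and $b$ are interior, then \eqref{eq:diff} equals zero, so $c(2b-a)=\kappa d\le Md$, which is \eqref{eq:lower}.
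\end{proof}

The identity \eqref{eq:fg} explains the factor one half. Lowering everyone's activity from $a$ to $x$ reduces the risk from undiagnosed carriers in proportion to $a-x$, and each agent benefits in proportion to her own exposure $x$. The planner thus adds to the private objective, which peaks at $a$, an external benefit $c\,x(a-x)$, which peaks at $a/2$. The optimum is a compromise between the two peaks. In the interior case, \eqref{eq:diff} gives the weights:
\begin{equation*}
b=\frac{\kappa}{\kappa+2c}\,a+\frac{2c}{\kappa+2c}\,\frac{a}{2}.
\end{equation*}

\section{Concluding remarks}

We have proved the lockdown theorem and the existence theorem of PT with calculus in one variable. The first reduces to the inequality \eqref{eq:key}, and the second to a scalar problem at each state. PT's longer route has by-products that ours lacks, including an explicit lower bound for $V_U$ and an existence theorem for general competitive stochastic games, but the two theorems need neither.

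Our two proofs rely on the SIR structure to different degrees. Proposition \ref{prop:sign} and Theorem \ref{thm:main} hold for arbitrary transition probabilities on a finite state space. The existence proof needs health statuses to be irreversible, and so it does not cover models with reinfection.

\begin{thebibliography}{99}

\bibitem[Correa et~al.(2004)]{CSS}
J.~R. Correa, A.~S. Schulz, and N.~E. Stier-Moses.
Selfish routing in capacitated networks.
\emph{Mathematics of Operations Research}, 29(4):961--976, 2004.

\bibitem[Dafermos(1988)]{Dafermos}
S.~Dafermos.
Sensitivity analysis in variational inequalities.
\emph{Mathematics of Operations Research}, 13(3):421--434, 1988.

\bibitem[Fink(1964)]{Fink}
A.~M. Fink.
Equilibrium in a stochastic $n$-person game.
\emph{Journal of Science of the Hiroshima University, Series A-I}, 28:89--93, 1964.

\bibitem[Garibaldi et~al.(2020)]{GMP}
P.~Garibaldi, E.~R. Moen, and C.~A. Pissarides.
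Static and dynamic inefficiencies in an optimizing model of epidemics.
IZA Discussion Paper 13844, 2020.

\bibitem[Gonzalez-Eiras and Niepelt(2020)]{GN}
M.~Gonzalez-Eiras and D.~Niepelt.
Optimally controlling an epidemic.
Working paper, 2020.

\bibitem[Iskhakov et~al.(2016)]{IRS}
F.~Iskhakov, J.~Rust, and B.~Schjerning.
Recursive lexicographical search: Finding all Markov perfect equilibria of finite state directional dynamic games.
\emph{Review of Economic Studies}, 83(2):658--703, 2016.

\bibitem[Kermack and McKendrick(1927)]{KM}
W.~O. Kermack and A.~G. McKendrick.
A contribution to the mathematical theory of epidemics.
\emph{Proceedings of the Royal Society of London, Series A}, 115:700--721, 1927.

\bibitem[Lions and Stampacchia(1967)]{LS}
J.-L. Lions and G.~Stampacchia.
Variational inequalities.
\emph{Communications on Pure and Applied Mathematics}, 20(3):493--519, 1967.

\bibitem[Phelan and Toda(2022)]{PT}
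T.~Phelan and A.~A. Toda.
Optimal epidemic control in equilibrium with imperfect testing and enforcement.
\emph{Journal of Economic Theory}, 206:105570, 2022. arXiv:2104.04455.

\bibitem[Roughgarden and Tardos(2002)]{RT}
T.~Roughgarden and \'E.~Tardos.
How bad is selfish routing?
\emph{Journal of the ACM}, 49(2):236--259, 2002.

\bibitem[Takahashi(1964)]{Takahashi}
M.~Takahashi.
Equilibrium points of stochastic non-cooperative $n$-person games.
\emph{Journal of Science of the Hiroshima University, Series A-I}, 28:95--99, 1964.

\end{thebibliography}

\appendix

\section{Proof of existence}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Give each state the rank $\ell(z)\coloneqq N(2S+I_k+I_u)$, a nonnegative integer. Every infection, recovery, or death lowers the rank by one. Hence $q_y(z,z')>0$ only if $z'=z$ or $\ell(z')<\ell(z)$. We define $a_U^*$ and $V_U$ by induction on the rank.

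Fix $z$ and suppose that $V_U$ is defined at all states of lower rank. For $y\in A$, consider the equation
\begin{equation}
w=\theta\,q_y(z,z)F_z(y,y,w)+\theta\sum_{\ell(z')<\ell(z)}q_y(z,z')V_U(z')\label{eq:wy}
\end{equation}
in the real unknown $w$, where the sum is empty at rank zero. The right-hand side is affine in $w$, with slope at most $\rho<1$ and coefficients continuous in $y$. So \eqref{eq:wy} has a unique solution $w_y$, which is continuous in $y$. The marginal payoff
\begin{equation*}
\psi(y)\coloneqq\frac{\partial}{\partial x}F_z(x,y,w_y)\Big|_{x=y}
\end{equation*}
is then continuous on $A$. By the intermediate value theorem, $\psi$ has a zero, is positive throughout, or is negative throughout. Let $a$ be such a zero, $1$, or $\underline{a}$, respectively. Then $\psi(a)(x-a)\le 0$ for all $x\in A$, so $a$ maximizes the concave function $F_z(\cdot,a,w_a)$. Set
\begin{equation*}
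a_U^*(z)\coloneqq a,\qquad V_U(z)\coloneqq F_z(a,a,w_a).
\end{equation*}
At $y=a$, equation \eqref{eq:wy} says that $w_a$ is the number $w(z)$ in \eqref{eq:Bellman.w}. Thus \eqref{eq:Bellman} holds at $z$ and $a_U^*(z)$ attains the maximum. This completes the induction and establishes sequential rationality.

It remains to check that $\mu$ obeys Bayes' rule on the equilibrium path. Agents of the same type act alike, so the law of the process does not change when agents are relabeled. Conditional on any history of aggregate states that has positive probability and ends at $z$, a given agent is therefore susceptible with probability $S$ and of unknown type with probability $U$. Nobody returns to the unknown type after leaving it, so a $U$ agent's private history tells her only that she is still of that type. Her posterior probability of being susceptible is thus $S/U=\mu(z)$.
\end{proof}

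\end{document}
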